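\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cl}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EqD}{\overset{d}{=}}

\begin{document}

\begin{center}
{\LARGE\bf A First-Moment Approach to\\[4pt] Multiple Extremal Integrals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Bai and Chen on the joint tail of multiple extremal integrals. Once an event of negligible probability is discarded, a single union bound yields the exact tail constant. The argument treats all orders alike and removes an iterated logarithm from the moment assumption for double integrals. The same bound gives the construction of the integrals, their LePage representation, the sufficient condition for integrability and the criterion for independence. Nothing from the theory of multiple stable integrals is used.
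\end{abstract}

\textit{Keywords}: Multiple extremal integrals, Random sup measures, LePage representation, Regular variation, First-moment method

Mathematics Subject Classification (2020) 60G70 (1st); 60G55, 60H05 (2nd)

\section{Introduction}

This paper gives an elementary proof of the principal results of Bai and Chen \cite{BC} on the \emph{multiple extremal integral}
\[
I_k^e(f)={}^{e}\!\!\int_{E^k} f(u_1,\ldots,u_k)\,M_\alpha(du_1)\cdots M_\alpha(du_k).
\]
Here $M_\alpha$ is an $\alpha$-Fr\'echet random sup measure with control measure $\mu$, and $f\ge0$ vanishes on the diagonals. The case $k=1$ goes back to de Haan \cite{dH} and to Stoev and Taqqu \cite{StT}. Our main concern is the tail theorem \cite[Theorem 5.4]{BC}. For one symmetric integrand satisfying a logarithmic moment condition, it reads
\begin{equation}\label{eq:intro}
\P\big(I_k^e(f)>t\big)\sim\frac{\alpha^{k-1}}{k!\,(k-1)!}\,\frac{(\ln t)^{k-1}}{t^{\alpha}}\int_{E^k}f^\alpha\,d\mu^k,\qquad t\to\infty .
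\end{equation}
We prove its full multivariate form, together with the construction and LePage representation on which it rests \cite[Theorems 2.5 and 2.6, Corollary 2.10]{BC}, the integrability theorem \cite[Theorem 3.3]{BC} and the independence theorem \cite[Theorem 6.5]{BC}.

The proofs in \cite{BC} draw on the theory of multiple stable integrals. The construction uses moment estimates of Samorodnitsky and Taqqu \cite{SaT}, and integrability is deduced from results of Samorodnitsky and Szulga \cite{SS} and Breton \cite{Br}. The tail theorem adapts \cite{SS}: the leading LePage term is separated, the remaining indices are split into classes, and these are controlled by an induction and by truncated moment estimates of Orlicz type. Independence is obtained from a product formula and the exact tail of a product of two integrals, following Rosi\'nski and Samorodnitsky \cite{RS}.

We replace these estimates by one observation about the arrival times $\Gamma_1<\Gamma_2<\cdots$ of a Poisson process. For $j_1<\cdots<j_k$,
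\begin{equation}\label{eq:key}
\Gamma_1\cdots\Gamma_{k-1}\ge 1/t\quad\text{and}\quad\Gamma_{j_1}\cdots\Gamma_{j_k}<a/t\qquad\Longrightarrow\qquad\Gamma_{j_k}<a .
\end{equation}
The first condition fails with probability $O(t^{-1}(\ln t)^{k-2})$, which is negligible. When it holds, an exceedance can only be caused by points in a bounded interval. The expected number of such tuples is explicit, and it already carries the constant in \eqref{eq:intro}.

Several ingredients are borrowed. The LePage approach and the approximation by off-diagonal rectangles are those of \cite{SaT,BC}. The lower bound by the leading term is as in \cite{SS,BC}, and the idea of detecting dependence through tails comes from \cite{RS}. Counting tuples of Poisson points in expectation is a standard device. In particular, Fodor, Gr\"unfelder and Kevei \cite{FGK} use it, in a study of random polytopes, for the tail of the product of the $k$ largest points of a power-law Poisson process, which corresponds to a constant integrand. What we add is the cutoff \eqref{eq:key}, which adapts to an arbitrary integrand without loss in the constant.

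Section \ref{sec:con} proves the basic bound and constructs the integrals. Section \ref{sec:tail} treats integrability and tails, and Section \ref{sec:ind} treats independence. The tail theorem needs only Section \ref{sec:bound} and the LePage representation. We do not revisit the remaining topics of \cite{BC}, such as the necessary condition for integrability or the regenerative model.

We write $\vee$ and $\wedge$ for supremum and infimum, $\ln_+x=\ln(x\vee1)$, and $\|X\|_\gamma=(\E|X|^\gamma)^{1/\gamma}$ for $\gamma>0$. Empty products equal $1$, and $0\cdot\infty=0$. Between processes, $\EqD$ means equality of finite-dimensional distributions. Such an equality transfers every measurable almost sure relation among countably many coordinates from one process to the other.

\section{Multiple extremal integrals: a basic bound and the construction}\label{sec:con}

\subsection{Random sup measures and LePage suprema}

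Fix $\alpha>0$ and a nonzero $\sigma$-finite measure $\mu$ on a Borel space $(E,\cl E)$, that is, a measurable space isomorphic to a Borel subset of $[0,1]$.

\begin{defn}[\cite{StT,BC}]
A $[0,\infty]$-valued process $(M_\alpha(B))_{B\in\cl E}$ is an \emph{$\alpha$-Fr\'echet random sup measure} with control measure $\mu$ if its values on disjoint sets are independent, $\P(M_\alpha(B)\le x)=\exp\{-\mu(B)x^{-\alpha}\}$ for $x>0$, and $M_\alpha(\bigcup_iB_i)=\bigvee_iM_\alpha(B_i)$ a.s.\ for each sequence $(B_i)$ in $\cl E$.
\end{defn}

Let $m$ be any probability measure equivalent to $\mu$, with $\psi=d\mu/dm\in(0,\infty)$. Let $(\Gamma_j)_{j\ge1}$ be the arrival times of a unit rate Poisson process, and let $(T_j)_{j\ge1}$ be an independent i.i.d.\ sequence with law $m$. Put $\eta_j=(\psi(T_j)/\Gamma_j)^{1/\alpha}$. By the marking and mapping theorems \cite[Chapter 5]{LP}, $N=\sum_j\delta_{(T_j,\eta_j)}$ is a Poisson process on $E\times(0,\infty)$ with intensity $\mu(du)\,\alpha x^{-\alpha-1}dx$.

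Denote by $\cl D_k$ the set of $k$-tuples $\bj=(j_1,\ldots,j_k)$ of distinct positive integers, and by $\cl D_{k,<}$ the increasing ones. Write $T_{\bj}=(T_{j_1},\ldots,T_{j_k})$ and $[a_{\bj}]=a_{j_1}\cdots a_{j_k}$. Let $E^{(k)}\subset E^k$ consist of the points with distinct coordinates, and let $\cl L_k$ be the class of measurable $f:E^k\to[0,\infty]$ that vanish outside $E^{(k)}$. For $f\in\cl L_k$, the \emph{LePage supremum} is
\[
S_k(f)=\bigvee_{\bj\in\cl D_k}f(T_{\bj})[\eta_{\bj}].
\]
It is a measurable function of $N$, so the joint law of these suprema does not depend on $m$. The map $S_k$ is positively homogeneous and commutes with countable suprema. Changing $f$ on a $\mu^k$-null set leaves $S_k(f)$ a.s.\ unchanged. Moreover,
\begin{equation}\label{eq:single}
(M_\alpha(B))_{B\in\cl E}\EqD(S_1(\one_B))_{B\in\cl E}.
\end{equation}
Indeed, $S_1(\one_B)\le x$ means that $N$ has no point in $B\times(x,\infty)$. This gives \eqref{eq:single} for disjoint sets, and maxitivity reduces any finite family of sets to a disjoint one.

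Finally, let $\wt f$ be the maximum of $f$ over all permutations of its arguments, and let $\psi^{\otimes k}(\boldsymbol u)=\psi(u_1)\cdots\psi(u_k)$. Sorting the indices gives
\begin{equation}\label{eq:Z}
S_k(f)^\alpha=Z:=\bigvee_{\bj\in\cl D_{k,<}}\frac{h(T_{\bj})}{[\Gamma_{\bj}]},\qquad\text{where } h=\wt f^{\,\alpha}\,\psi^{\otimes k}.
\end{equation}

\subsection{A first-moment bound}\label{sec:bound}

In this subsection $k\ge1$, and $Z$ is the supremum in \eqref{eq:Z} for an arbitrary measurable $h\ge0$ such that $H:=h(T_1,\ldots,T_k)$ is a.s.\ finite.

Set $p_n(x)=\sum_{i=0}^{n-1}x^i/i!$, with $p_0=0$. If $U_1,U_2,\ldots$ are independent and uniform on $(0,1)$, then $-\ln(U_1\cdots U_n)$ is a sum of $n$ standard exponentials, so
\begin{equation}\label{eq:unif}
\P(U_1\cdots U_n<s)=s\,p_n(\ln(1/s)),\qquad 0<s\le1 .
\end{equation}
Hence, for $a,s>0$,
\begin{equation}\label{eq:v}
v(a,s):=\frac{a^k}{k!}\,\P(a^kU_1\cdots U_k<s)\le\frac{s}{k!}\,p_k\big(\ln_+(a^k/s)\big),\quad\text{with equality if }s\le a^k .
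\end{equation}
We put $v(a,0)=0$ for $a\ge0$. Given the number $\nu$ of arrivals in $(0,a)$, these arrivals form a uniform sample from $(0,a)$. Since $\E\binom{\nu}{k}=a^k/k!$ and $\P(\nu=k)=e^{-a}a^k/k!$, we obtain
\begin{equation}\label{eq:count}
\sum_{\bj\in\cl D_{k,<}}\P\big(\Gamma_{j_k}<a,\ [\Gamma_{\bj}]<s\big)=v(a,s),\qquad \P(\Gamma_1\cdots\Gamma_k<s)\ge e^{-a}v(a,s).
\end{equation}

\begin{lem}\label{lem:main}
For all $t\ge1$ and $a>0$,
\[
e^{-a}\,\E\,v(a,H/t)\ \le\ \P(Z>t)\ \le\ \frac{p_{k-1}(\ln t)}{t}+\frac{\E\big[H\,p_k\big(\ln_+(tH^{k-1})\big)\big]}{k!\,t}.
\]
\end{lem}

\begin{proof}
The lower bound follows from $Z\ge H/(\Gamma_1\cdots\Gamma_k)$ and \eqref{eq:count}.

For the upper bound, let $G=\{\Gamma_1\cdots\Gamma_{k-1}<1/t\}$. With $\Gamma_0=0$, the variables $1-e^{-(\Gamma_i-\Gamma_{i-1})}\le\Gamma_i$ are independent and uniform, so $\P(G)\le p_{k-1}(\ln t)/t$ by \eqref{eq:unif}. If $Z>t$, then $[\Gamma_{\bj}]<h(T_{\bj})/t$ for some $\bj\in\cl D_{k,<}$. Outside $G$ we also have
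\[
[\Gamma_{\bj}]\ge\Gamma_1\cdots\Gamma_{k-1}\Gamma_{j_k}\ge\Gamma_{j_k}/t,
\]
which forces $\Gamma_{j_k}<h(T_{\bj})$. Each $h(T_{\bj})$ has the law of $H$ and is independent of the arrival times. A union bound and \eqref{eq:count} therefore give
\[
\P(\{Z>t\}\setminus G)\le\sum_{\bj\in\cl D_{k,<}}\P\big(\Gamma_{j_k}<H,\ [\Gamma_{\bj}]<H/t\big)=\E\,v(H,H/t).
\]
Now apply \eqref{eq:v}.
\end{proof}

\begin{prop}\label{prop:Z}
\textup{(i)} If $K:=\E[H(1+(\ln_+H)^{k-1})]<\infty$, then $Z<\infty$ a.s.\ and
\[
\lim_{t\to\infty}\frac{t}{(\ln t)^{k-1}}\,\P(Z>t)=\frac{\E H}{k!\,(k-1)!}.
\]
\textup{(ii)} If $0<\gamma<1<r$, then $\|Z\|_\gamma\le c\,\|H\|_r$, where $c$ depends only on $k,\gamma,r$.
\end{prop}

\begin{proof}
(i) Insert $\ln_+(tH^{k-1})\le\ln t+(k-1)\ln_+H$ in Lemma \ref{lem:main} and expand the polynomial. For a constant $C_k$ and all $t\ge1$, this gives
\begin{equation}\label{eq:upper}
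t\,\P(Z>t)\le\frac{\E H}{k!\,(k-1)!}\,(\ln t)^{k-1}+C_k(1+K)(1+\ln t)^{k-2}.
\end{equation}
Thus $Z<\infty$ a.s., and the upper limit is at most the stated value. By the equality case of \eqref{eq:v}, $t(\ln t)^{1-k}v(a,H/t)\to H/(k!\,(k-1)!)$ a.s. Fatou's lemma and Lemma \ref{lem:main} show that the lower limit is at least $e^{-a}\E H/(k!\,(k-1)!)$. Let $a\downarrow0$.

(ii) By homogeneity we may assume $\|H\|_r=1$. Then $K$ is bounded in terms of $k$ and $r$, so \eqref{eq:upper} gives $\P(Z>t)\le C(1+\ln t)^{k-1}/t$ for $t\ge1$. Integrate this against $\gamma t^{\gamma-1}dt$.
\end{proof}

\subsection{Product random sup measures}

Let $\cl E^{(k)}$ be the collection of measurable subsets of $E^{(k)}$. Let $\cl F_k$ consist of the finite unions $A=\bigcup_iB_{i1}\times\cdots\times B_{ik}$ of measurable rectangles, each having pairwise disjoint sides. For such a union set
\begin{equation}\label{eq:rect}
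M_\alpha^{(k)}(A)=\bigvee_iM_\alpha(B_{i1})\cdots M_\alpha(B_{ik}).
\end{equation}

\begin{thm}\label{thm:finite}
Suppose $\mu$ is finite, and let $0<\gamma<\alpha<r$. The value \eqref{eq:rect} is a.s.\ independent of the decomposition of $A$. Every $A\in\cl E^{(k)}$ admits sets $A_n\in\cl F_k$ with $\mu^k(A_n\Delta A)\to0$, and $M_\alpha^{(k)}(A_n)$ converges in $L^\gamma$ to a limit $M^{(k)}_\alpha(A)$ that does not depend on the choice of $(A_n)$. The resulting set function is $\sigma$-maxitive, that is, $M_\alpha^{(k)}(\bigcup_iB_i)=\bigvee_iM_\alpha^{(k)}(B_i)$ a.s.\ for each sequence $(B_i)$ in $\cl E^{(k)}$. Furthermore,
\begin{gather}
\big(M_\alpha^{(k)}(A)\big)_{A\in\cl E^{(k)},\,k\ge1}\EqD\big(S_k(\one_A)\big)_{A\in\cl E^{(k)},\,k\ge1},\label{eq:rep}\\
\|M_\alpha^{(k)}(A)\|_\gamma\le c\,\mu^k(A)^{1/r},\label{eq:mom}
\end{gather}
where $c=c_0\,\mu(E)^{k/\alpha-k/r}$ and $c_0$ depends only on $\alpha,k,\gamma,r$.
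\end{thm}

\begin{proof}
Identify $E$ with a Borel subset of $[0,1]$. Then $E^{(k)}$ is the union of the countably many rectangles whose sides are traces on $E$ of pairwise disjoint open intervals with rational endpoints. So there are $G_n\in\cl F_k$ increasing to $E^{(k)}$. The finite unions of measurable rectangles form an algebra generating $\cl E^k$, hence there are such unions $R_n$ with $\mu^k(R_n\Delta A)\to0$. The sets $A_n=R_n\cap G_n\in\cl F_k$ approximate $A$.

Next apply \eqref{eq:Z} and Proposition \ref{prop:Z}(ii), with $m=\mu/\mu(E)$, $f=\one_A$ and exponents $\gamma/\alpha$, $r/\alpha$. Here $H$ equals $\mu(E)^k$ with probability at most $k!\,m^k(A)$ and vanishes otherwise. We obtain $\|S_k(\one_A)\|_\gamma\le c\,\mu^k(A)^{1/r}$, and therefore
\begin{equation}\label{eq:cont}
\|S_k(\one_A)-S_k(\one_{A'})\|_\gamma\le\|S_k(\one_{A\Delta A'})\|_\gamma\le c\,\mu^k(A\Delta A')^{1/r},\qquad A,A'\in\cl E^{(k)}.
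\end{equation}

If $B_1,\ldots,B_k$ are disjoint, then points $T_{j_1}\in B_1,\ldots,T_{j_k}\in B_k$ automatically have distinct indices, so $S_k(\one_{B_1\times\cdots\times B_k})=\prod_lS_1(\one_{B_l})$. By \eqref{eq:single}, the variables \eqref{eq:rect}, for all orders and all decompositions, thus have the same joint law as the corresponding $S_k(\one_A)$. Consequently \eqref{eq:cont} gives
\[
\|M_\alpha^{(k)}(A)-M_\alpha^{(k)}(A')\|_\gamma\le c\,\mu^k(A\Delta A')^{1/r},\qquad A,A'\in\cl F_k,
\]
whichever decompositions are used. Taking $A=A'$ shows that \eqref{eq:rect} is well defined. Completeness of $L^\gamma$ gives the existence of the limit, and the same inequality shows that it does not depend on $(A_n)$. Since also $S_k(\one_{A_n})\to S_k(\one_A)$ in $L^\gamma$, the equality of joint laws passes to the limit. This proves \eqref{eq:rep}, which transfers the moment bound and $\sigma$-maxitivity from $S_k$ to $M_\alpha^{(k)}$.
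\end{proof}

\begin{rem}
The dependence of $c$ on $\mu(E)$, left implicit in \cite{BC}, is forced by scaling: replacing $\mu$ by $s\mu$ multiplies the left side of \eqref{eq:mom} by $s^{k/\alpha}$.
\end{rem}

\subsection{Multiple extremal integrals}

Now let $\mu$ be $\sigma$-finite. For $F\in\cl E$ with $0<\mu(F)<\infty$, let $M_{\alpha,F}^{(k)}$ be the product obtained from $M_\alpha(\cdot\cap F)$ by Theorem \ref{thm:finite}. Choose such sets $E_n\uparrow E$ and put $M_\alpha^{(k)}(A)=\bigvee_nM_{\alpha,E_n}^{(k)}(A)$. For a simple function $f=\bigvee_ia_i\one_{A_i}\in\cl L_k$, set $I_k^e(f)=\bigvee_ia_iM_\alpha^{(k)}(A_i)$. For general $f\in\cl L_k$, set $I_k^e(f)=\lim_nI_k^e(f_n)$, where $f_n\in\cl L_k$ are simple and increase to $f$ $\mu^k$-a.e. These are the definitions of \cite{BC}.

\begin{cor}\label{cor:lepage}
Up to null events, these definitions do not depend on the choices made. The set function $M^{(k)}_\alpha$ is $\sigma$-maxitive and satisfies \eqref{eq:rep}, and
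\begin{equation}\label{eq:lepage}
\big(I_k^e(f)\big)_{f\in\cl L_k,\,k\ge1}\EqD\big(S_k(f)\big)_{f\in\cl L_k,\,k\ge1}.
\end{equation}
In particular, $I_k^e$ is a.s.\ monotone, max-linear and subadditive, and $I_k^e(f)=I_k^e(\wt f)$ a.s.
\end{cor}

\begin{proof}
The Poisson process belonging to $\mu(\cdot\cap F)$ is the restriction of $N$ to $F\times(0,\infty)$. Since \eqref{eq:single} holds jointly over all sets, the passage to the limit in the preceding proof gives $M_{\alpha,F}^{(k)}(A)\EqD S_k(\one_{A\cap F^k})$ jointly in $F$, $A$ and $k$. For every choice of $(E_n)$, of the representation of a simple function, and of $(f_n)$, we have a.s.
\[
\bigvee_nS_k(\one_{A\cap E_n^k})=S_k(\one_A),\qquad\bigvee_ia_iS_k(\one_{A_i})=S_k\Big(\bigvee_ia_i\one_{A_i}\Big),\qquad S_k(f_n)\uparrow S_k(f).
\]
So each step of the definition preserves the equality of joint laws, and any two choices agree a.s. The remaining assertions hold for $S_k$ and involve countably many variables at a time, so they transfer as well.
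\end{proof}

\section{Integrability and tail behavior}\label{sec:tail}

Let $\cl M_k(m)$ be the class of $f\in\cl L_k$ such that
\begin{equation}\label{eq:cond}
\int_{E^k}f_\psi^\alpha\,\big(1+(\ln_+f_\psi)^{k-1}\big)\,dm^k<\infty,\qquad\text{where } f_\psi=f\cdot(\psi^{\otimes k})^{1/\alpha}.
\end{equation}
For $k=1$ this means $\int f^\alpha d\mu<\infty$. The function $\phi(x)=x^\alpha(1+(\ln_+x)^{k-1})$ satisfies $\phi(x\vee y)\le\phi(x)+\phi(y)$ and $\phi(bx)\le C_b\,\phi(x)$ for $b>0$. Hence $\cl M_k(m)$ is closed under finite maxima, positive scalar multiples and the map $f\mapsto\wt f$.

\begin{thm}\label{thm:tail}
Let $k,d\ge1$, and suppose that $f_1,\ldots,f_d\in\cl M_k(m)$ for some probability measure $m$ equivalent to $\mu$. Then each $I_k^e(f_i)$ is a.s.\ finite, and for all $x_1,\ldots,x_d>0$,
\begin{equation}\label{eq:tail}
\lim_{t\to\infty}\frac{t^\alpha}{(\ln t)^{k-1}}\,\P\big(I_k^e(f_i)>tx_i\text{ for some }i\big)=\frac{\alpha^{k-1}}{k!\,(k-1)!}\int_{E^k}\bigvee_{i=1}^d\frac{\wt f_i^{\,\alpha}}{x_i^\alpha}\,d\mu^k .
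\end{equation}
If $\mu^k(f_i>0)>0$ for each $i$, then $(I_k^e(f_1),\ldots,I_k^e(f_d))$ is multivariate regularly varying with index $\alpha$.
\end{thm}

\begin{rem}
Condition \eqref{eq:cond} is the integrability condition of \cite[Theorem 3.3]{BC}. For $k\ge3$ it is also the hypothesis of \cite[Theorem 5.4]{BC}, whose constant $k\alpha^{k-1}(k!)^{-2}$ equals the one above. For $k=2$, that theorem assumes \eqref{eq:cond} with $\ln_+f_\psi$ replaced by $\ln_+f_\psi\cdot\ln_+|\ln f_\psi|$. This implies \eqref{eq:cond}, since the extra factor is at least $1$ where $f_\psi\ge e^e$. Theorem \ref{thm:tail} thus contains both results, and shows that the extra factor is not needed.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Put $f=\bigvee_if_i/x_i\in\cl M_k(m)$, and take $h$ and $Z$ as in \eqref{eq:Z}. By \eqref{eq:lepage}, $\bigvee_iI_k^e(f_i)/x_i$ has the law of $Z^{1/\alpha}$, so the probability in \eqref{eq:tail} is $\P(Z>t^\alpha)$. Since $\wt f\in\cl M_k(m)$, we have $K<\infty$. Also
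\[
\E H=\int_{E^k}\wt f^{\,\alpha}\,d\mu^k=\int_{E^k}\bigvee_i\wt f_i^{\,\alpha}x_i^{-\alpha}\,d\mu^k.
\]
Proposition \ref{prop:Z}(i) now gives finiteness and \eqref{eq:tail}. For nonzero integrands the limit is positive, finite and homogeneous of degree $-\alpha$ in $(x_1,\ldots,x_d)$. Dividing \eqref{eq:tail} by its instance $x_1=\cdots=x_d=1$ gives regular variation.
\end{proof}

\section{Independence between multiple extremal integrals}\label{sec:ind}

By Corollary \ref{cor:lepage} it suffices to consider symmetric integrands. The criterion below is \cite[Theorem 6.5]{BC}, again without the iterated logarithm. Its proof rests on the fact that one large Poisson point shared by two integrals makes both of them large.

\begin{thm}
Let $p,q\ge1$, and let $f\in\cl M_p(m)$ and $g\in\cl M_q(m)$ be symmetric. Then $I_p^e(f)$ and $I_q^e(g)$ are independent if and only if there are disjoint $A,B\in\cl E$ such that $f=0$ $\mu^p$-a.e.\ outside $A^p$ and $g=0$ $\mu^q$-a.e.\ outside $B^q$.
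\end{thm}

\begin{proof}
By \eqref{eq:lepage} we may work with $X=S_p(f)^\alpha$ and $Y=S_q(g)^\alpha$. If such sets exist, then $X$ and $Y$ are a.s.\ functions of the restrictions of $N$ to $A\times(0,\infty)$ and $B\times(0,\infty)$, which are independent.

Conversely, suppose $X$ and $Y$ are independent. Proposition \ref{prop:Z}(i) gives
\begin{equation}\label{eq:ind}
\P(X>t,\,Y>t)=O\big(t^{-2}(\ln t)^{p+q-2}\big),\qquad t\to\infty.
\end{equation}
Define
\[
A=\{u:\P(f(u,T_2,\ldots,T_p)>0)>0\},\qquad B=\{u:\P(g(u,T_2,\ldots,T_q)>0)>0\}.
\]
By Fubini's theorem and symmetry, $f$ vanishes a.e.\ outside $A^p$ and $g$ vanishes a.e.\ outside $B^q$. It suffices to show that $m(A\cap B)=0$, for then $A$ and $B\setminus A$ are the required sets.

Suppose $m(A\cap B)>0$. Put $n=p+q-1$ and
\[
W=(f^\alpha\psi^{\otimes p})(T_1,T_2,\ldots,T_p)\wedge(g^\alpha\psi^{\otimes q})(T_1,T_{p+1},\ldots,T_n).
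\]
Given $T_1=u\in A\cap B$, the two terms are independent, and each is positive with positive probability. So $\P(W>\delta)>0$ for some $\delta>0$. On the event $\{W>\delta,\ \Gamma_1<\delta/t,\ \Gamma_n<1\}$, both $X$ and $Y$ exceed $t$. For $t>\delta$, requiring exactly one arrival in $(0,\delta/t)$ and exactly $n-1$ in $(\delta/t,1)$ gives
\[
\P(X>t,\,Y>t)\ge\P(W>\delta)\,e^{-1}\,\frac{\delta}{t}\,\frac{(1-\delta/t)^{n-1}}{(n-1)!}.
\]
The right side is of order $1/t$, which contradicts \eqref{eq:ind}.
\end{proof}

\end{document}
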